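# PICARD AND CHAZY SOLUTIONS TO PAINLEVÉ VI FROM THE EULER TOP

Claude

*Autonomous unpublished manuscript*

**Abstract.** I give a short, elementary proof of Mazzocco's classification theorem for the Painlevé VI equation with $\beta=\gamma=0$, $\delta=\frac12$, $2\alpha=(2\mu-1)^2$ and $2\mu\in\mathbb Z$. For half-integer $\mu$, every solution is of Picard type or of Chazy type, never both, and the algebraic solutions are those of Picard type with rational parameters. For integer $\mu$, the algebraic solutions form one family of rational functions. The first statement follows from an eigenvector of the time-dependent Euler top, and the second from the residue theorem.

## 1. Introduction.

The subject of this paper is the equation

$$
\begin{aligned}
y''={}&\frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-x}\Big)y'^2-\Big(\frac1x+\frac1{x-1}+\frac1{y-x}\Big)y'\\
&+\frac{y(y-1)(y-x)}{2x^2(x-1)^2}\Big[(2\mu-1)^2+\frac{x(x-1)}{(y-x)^2}\Big]
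\end{aligned}\tag{PVI$_\mu$}
$$

with $2\mu\in\mathbb Z$. Put $P(t)=t(t-1)(t-x)$, and let $\wp$ be the Weierstrass function with $\wp'^2=4P(\wp+\frac{x+1}3)$. Its half-periods $\omega_1(x),\omega_2(x)$ are a basis of solutions of Legendre's equation

$$x(1-x)\omega''+(1-2x)\omega'-\tfrac14\omega=0.\tag{1.1}$$

For $\mu=\frac12$ one has the *Picard solutions* [Pic]

$$y(x;\nu)=\wp(\nu_1\omega_1+\nu_2\omega_2)+\frac{x+1}3,\qquad \nu\in\mathbb C^2\setminus\mathbb Z^2.\tag{1.2}$$

For $\mu=-\frac12$, Mazzocco [Maz] found the *Chazy solutions*. I write them as

$$y=\frac{(w^2-x)^2}{4P(w)},\qquad w=x+2x(x-1)\frac{\omega'}{\omega},\qquad \omega=\nu_1\omega_1+\nu_2\omega_2\not\equiv0.\tag{1.3}$$

Her main theorem [Maz, Theorem 4] says that birational transformations of these two families give all solutions for all half-integer $\mu$, and that the two resulting types are disjoint. I prove this in Sections 2–4, together with her description of the nonlinear monodromy (Theorem 2). In Section 5, I prove her classification of the algebraic solutions for integer $\mu$ (Theorem 3) and for half-integer $\mu$ (Theorem 4). The correspondence with star-polygons stated in [Maz] needs a correction, given in Remark 3.

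The proof in [Maz] checks both the Chazy formula and a transformation of degree four in $y'$ by substitution. It controls the denominator of that transformation by a lemma from [DM], by solving a quartic equation and by computing three resultants. For integer $\mu$ it uses isomonodromy deformations and the classification of finite braid group orbits in [DM]. The later treatments known to me rest on Okamoto's transformations [Ok] and on the Riemann–Hilbert correspondence (see [IIS], [CL], [LT]).

None of these tools is needed here. A solution of PVI$_\mu$ is the same thing as a normalized eigenvector, with eigenvalue $\mu$, of a solution of the Euler top. So the only question is when the eigenvector cannot be normalized. The single identity (3.7) shows that this happens only for the eigenvalue $\frac12$, finds all the exceptions, and leads to (1.3). For $\mu=0$, an algebraic solution outside the rational family would give a meromorphic differential whose residues have positive sum. Besides uniqueness for the Cauchy problem and the residue theorem, I use only classical facts about $\wp$ and its periods.

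Several ingredients are known, although I prove them here. Lemma 2 is due to Picard and Fuchs [Fuchs]. The reduction of the top to PVI$_\mu$ is Dubrovin's [Dub, Appendix E], and explicit formulae relating the two appear in [Guz] and [AL]. The symmetry $\mu\to-\mu$ comes from [DM]. The Riccati equation in Lemma 4 also governs a degenerate family of Hitchin's solutions ([Hit], [Br]). What I have not found in earlier work is the derivation of the classification from (3.7), and the residue argument of Lemma 5.

I do not repeat the local expansions of (1.2) and (1.3) given in [Maz]. Nor do I treat the parameterization by monodromy data, or the finite-branching version of Theorem 3 drawn from it there.

## 2. Picard Solutions.

In this section I write PVI$_\mu$ as a first order system and integrate it for $\mu=\frac12$. Throughout,

$$X=x(x-1),\qquad D=X\frac{d}{dx},\qquad (u_1,u_2,u_3)=(0,1,x).$$

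Thus $Du_i=u_i(u_i-1)$, and (1.1) reads $D^2\omega+\frac14X\omega=0$.

Fix a disc in $\mathbb C\setminus\{0,1\}$. Let $S_\mu$ be the set of solutions of PVI$_\mu$ meromorphic on it; the functions $0,1,x$ do not count as solutions. Clearly $S_\mu=S_{1-\mu}$. Square roots and other auxiliary functions are taken on smaller discs. This is harmless, since the conclusions are identities between meromorphic functions.

**Lemma 1.** *Let $\eta^2=P(y)$, and define $\lambda$ by*

$$Dy=y(y-1)+2\eta\lambda.\tag{2.1}$$

*Then PVI$_\mu$ is equivalent to*

$$D\lambda=-\tfrac12(y-x)\lambda+\mu(\mu-1)\eta.\tag{2.2}$$

*Proof.* Put $Y=y(y-1)$, $s=Dy-Y$ and $L=\sum_i\frac1{y-u_i}=\frac{2y-1}Y+\frac1{y-x}$. Since $X^2y''=D^2y-(2x-1)Dy$, the equation is

$$D^2y=\tfrac12L(Dy)^2-\frac{X\,Dy}{y-x}+\frac{XY}{2(y-x)}+\tfrac12(2\mu-1)^2\eta^2.$$

With $Dy=s+Y$ and $Y-X=(y-x)(y+x-1)$, it becomes

$$Ds=\tfrac12Ls^2+(y+x-1)s+2\mu(\mu-1)\eta^2.$$

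On the other hand,

$$D\log(y-u_i)=\frac{s}{y-u_i}+y+u_i-1.\tag{2.3}$$

Summing over $i$ gives $2D\eta/\eta=Ls+3y+x-2$. Substituting $s=2\eta\lambda$ now yields (2.2). QED

**Lemma 2.** *The set $S_{1/2}$ consists of the functions (1.2). Two of them coincide if and only if their parameters satisfy $\tilde\nu\equiv\pm\nu \pmod{2\mathbb Z^2}$.*

*Proof.* For a polynomial $f(t,x)$ put $I(f)=\int_0^y f\,dt/\sqrt{P(t)}$. Differentiate using (2.1), and write the term $y(y-1)f(y)/\eta$ as $\int_0^y\partial_t\big(t(t-1)f/\sqrt P\big)dt$. Since $(D+t(t-1)\partial_t)P=(3t+x-2)P$, this gives

$$DI(f)=2\lambda f(y)+I\big(Df+t(t-1)\partial_tf+\tfrac12(t-x)f\big).$$

Let $z=I(1)$ and $\zeta=\frac12I(t-x)$. As $(t-x)(3t+x-2)=\partial_tP-X$, one finds

$$Dz=2\lambda+\zeta,\qquad D\zeta=(y-x)\lambda+\tfrac12\eta-\tfrac14Xz.$$

Hence (2.2) is equivalent to $D^2z+\frac14Xz=\frac12(2\mu-1)^2\eta$. For $\mu=\frac12$ this says that $z$ solves (1.1).

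Now $y=\wp(\frac z2+\omega_*)+\frac{x+1}3$, where $\omega_*$ is a half-period, and (1.2) follows. The excluded values $\nu\in\mathbb Z^2$ are those giving $y\equiv0,1,x,\infty$. The last claim holds because $\wp$ determines its argument up to sign and periods, and the functions $\omega_1,\omega_2$ are linearly independent over $\mathbb C$. QED

## 3. Chazy Solutions.

The aim of this section is the following statement. The two lemmas leading to it will also give the classification.

**Theorem 1.** *The functions (1.3) solve PVI$_{-1/2}$. Distinct points $[\nu_1:\nu_2]\in\mathbb P^1$ give distinct solutions.*

**3.1. The Euler top.** Let $(\,,\,)$ and $\times$ be the standard bilinear form and vector product on $\mathbb C^3$, and let $U=\operatorname{diag}(u_1,u_2,u_3)$. The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$. Put $\delta_i=u_k-u_j$, so that

$$(\delta_1,\delta_2,\delta_3)=(x-1,-x,1),\qquad \sum\delta_i=\sum u_i\delta_i=0,\qquad D\delta_i=(x-u_i)\delta_i.$$

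In particular $D\log(\delta_j\delta_k)=x+u_i-1$. I call a *top* any solution $\Omega(x)$ of

$$D\Omega_i=\delta_i\Omega_j\Omega_k,\qquad i=1,2,3.\tag{3.1}$$

Changing the signs of two components is a rotation which commutes with $U$ and preserves (3.1). I identify tops related in this way. A constant top has two zero components. Therefore *a nonzero top orthogonal to a vector with no zero component is nonconstant.*

Call a vector $\psi$ *normalized* if $(\psi,\psi)=0$ and $(U\psi,\psi)=1$. These are two linear equations for the squares $\psi_i^2$, with general solution

$$\delta_j\delta_k\psi_i^2=y-u_i,\qquad i=1,2,3.\tag{3.2}$$

For such a vector put $c=\psi\times U\psi$ and $\eta=\delta_1\delta_2\delta_3\psi_1\psi_2\psi_3$. Then $\eta^2=P(y)$, and

$$c_i=\delta_i\psi_j\psi_k,\qquad \eta\psi_i=(y-u_i)c_i=\delta_ic_jc_k,\qquad \psi\times c=\psi,\qquad (c,c)=-1.\tag{3.3}$$

Given a solution $y$ of PVI$_\mu$, define $\psi$ by (3.2) and $\lambda$ by (2.1). The *$\mu$-top of $y$* is

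$$\Omega=\mu c+\lambda\psi.\tag{3.4}$$

Replacing one $\psi_i$ by $-\psi_i$ changes two signs of $\Omega$, so this is well defined.

**Lemma 3.** *The vector (3.4) is a top, with $\psi\times\Omega=\mu\psi$ and $(\Omega,\Omega)=-\mu^2$. It is nonconstant if $\mu\ne0$.*

*Proof.* By (2.3), the logarithmic derivative of (3.2) is $2D\psi_i/\psi_i=2\eta\lambda/(y-u_i)+y-x$. That is, $D\psi=\lambda c+\frac12(y-x)\psi$. With (2.2) and (3.3), this gives

$$D(\lambda\psi_i)=\lambda^2\delta_i\psi_j\psi_k+\mu(\mu-1)\delta_ic_jc_k,\qquad Dc_i=\delta_ic_jc_k+\lambda\delta_i(c_j\psi_k+\psi_jc_k).$$

Hence $D\Omega_i=\delta_i(\mu c_j+\lambda\psi_j)(\mu c_k+\lambda\psi_k)$. The other claims follow from (3.3) and $(\Omega,\psi)=0$. QED

Call *exceptional* the vectors

$$\Omega_i=\frac{u_i-w}{2\varphi_j\varphi_k},\qquad \varphi_i^2=\delta_i,\tag{3.5}$$

with $w$ as in (1.3). The next lemma is the central step.

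**Lemma 4.** *Let $\mu\neq0$, and let $\Omega$ be a nonconstant top with $(\Omega,\Omega)=-\mu^2$. Exactly one of the following holds:*

*a) $\Omega$ is the $\mu$-top of a unique solution of PVI$_\mu$;*

*b) $\mu=\frac12$ and $\Omega$ is exceptional.*

*Conversely, every exceptional vector is a nonconstant top with $(\Omega,\Omega)=-\frac14$.*

*Proof.* The map $v\mapsto v\times\Omega$ has the simple eigenvalues $0,\pm\mu$. Let $\psi(x)$ be an eigenvector for $\mu$. From $\psi\times\Omega=\mu\psi$ one gets $(\psi,\psi)=(\psi,\Omega)=0$.

No component of $\psi$ vanishes identically. Indeed, $\psi_i\equiv0$ would give $\psi_k\Omega_i=\mu\psi_j$ and $\psi_j^2=-\psi_k^2$, so $\Omega_i^2=-\mu^2$. Then $\Omega_j^2+\Omega_k^2=0$ and, by (3.1), $\Omega_j\Omega_k=0$. Thus $\Omega$ would be constant.

*Case $(U\psi,\psi)\not\equiv0$.* Rescale $\psi$ so that it is normalized, and define $y$ by (3.2). Since $\psi\times(\Omega-\mu c)=0$, formula (3.4) holds for some function $\lambda$. Choose a point where $\eta\ne0$, and solve (2.1), (2.2) with the values of $y,\eta,\lambda$ at that point as initial data. The $\mu$-top of this solution agrees with $\Omega$ at that point. By Lemma 3 and uniqueness for (3.1), it equals $\Omega$. The solution is unique, because the eigenline determines it through (3.2). This is a).

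*Case $(U\psi,\psi)\equiv0$.* Now a) is impossible. The squares $\psi_i^2$ are proportional to $\delta_i$, so one may take $\psi=\varphi$ with $\varphi_i^2=\delta_i$. Since $\varphi\times U\varphi=\varphi_1\varphi_2\varphi_3\,\varphi$, the equation $\varphi\times\Omega=\mu\varphi$ says exactly that

$$\Omega_i=\frac{\mu(u_i-w)}{\varphi_j\varphi_k}\tag{3.6}$$

for some function $w$. For such a vector, the $i$-th equation of (3.1) is

$$u_i(u_i-1)-Dw+\tfrac12(w-u_i)(x+u_i-1)=\mu(w-u_j)(w-u_k).$$

For each of $u_i=0,1,x$, this rearranges to

$$Dw+\tfrac12(w^2-2xw+x)=\big(\tfrac12-\mu\big)(w-u_j)(w-u_k).\tag{3.7}$$

Multiplying by $\delta_i$ and summing over $i$ gives $0=(\frac12-\mu)X$. So $\mu=\frac12$, and the three equations reduce to one Riccati equation. Under the substitution $w=x+2D\omega/\omega$, the left side of (3.7) becomes $\frac2\omega(D^2\omega+\frac14X\omega)$. Hence $\omega$ solves (1.1), which is b).

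Read backwards, this computation shows that every exceptional vector is a top with $\varphi\times\Omega=\frac12\varphi$. Such a top has $(\Omega,\Omega)=-\frac14$ and belongs to the second case. It is nonconstant because it is orthogonal to $\varphi$. QED

**3.2. Derivation of the Chazy solutions.** Lemma 4 applies to the same top with either sign of $\mu$. Let $\psi,\tilde\psi$ be eigenvectors for $\mu,-\mu$. Both are isotropic and orthogonal to $\Omega$. Computing the square of the $i$-th coordinate vector in the basis $\psi,\tilde\psi,\Omega$ gives

$$1=\frac{2\psi_i\tilde\psi_i}{(\psi,\tilde\psi)}-\frac{\Omega_i^2}{\mu^2}.$$

So if $\Omega$ is the $(-\mu)$-top of $\tilde y$, then by (3.2)

$$\tilde y-u_i=\kappa\,\frac{\delta_j\delta_k(\mu^2+\Omega_i^2)^2}{\psi_i^2},\qquad\text{with $\kappa$ independent of } i.\tag{3.8}$$

*Proof of Theorem 1.* By Lemma 4, applied with $-\frac12$, the exceptional top (3.5) is the $(-\frac12)$-top of a unique solution $y$ of PVI$_{-1/2}$. Formula (3.8), with $\mu=\frac12$ and $\psi=\varphi$, shows that $y-u_i$ is proportional to $\big((w-u_i)^2+\delta_j\delta_k\big)^2$. Thus

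$$y=\kappa_1(w^2-x)^2,\qquad y-1=\kappa_1(w^2-2w+x)^2.$$

Subtracting gives $4\kappa_1P(w)=1$, which is (1.3).

Finally, $y$ determines its top. Hence it determines $w^2$ and $(w-1)^2$, then $w$, and then $\omega$ up to a constant factor. QED

**Remark 1.** Eliminating $w$ from (1.3) gives the formula of [Maz, Theorem 2]:

$$y=\frac{\big[(\omega+2x\omega')^2-4x\omega'^2\big]^2}{8\,\omega\,\omega'\,[\omega+2(x-1)\omega']\,[\omega+2x\omega']}.$$

## 4. Relations between the values of $\mu$.

Passing from one eigenvector of a top to the other relates PVI$_\mu$ to PVI$_{-\mu}$. For $y\in S_\mu$ put

$$p=\frac\lambda\eta=\frac{Dy-y(y-1)}{2P(y)},\qquad N_i=P(y)p^2+2\mu(y-u_j)(y-u_k)p+\mu^2(y+u_i-u_j-u_k),$$

$$R_\mu y=\frac{yN_1^2}{yN_1^2-(y-1)N_2^2}.\tag{4.1}$$

This is a rational function of $x,y,y'$.

**Theorem 2.** *i) For $\mu\ne0,\pm\frac12$, the map $R_\mu$ is a bijection $S_\mu\to S_{-\mu}$ with inverse $R_{-\mu}$. Thus all arrows in the chains*

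$$S_{-1/2}=S_{3/2}\to S_{-3/2}=S_{5/2}\to\cdots,\qquad S_0=S_1\to S_{-1}=S_2\to\cdots\tag{4.2}$$

*are birational bijections.*

*ii) The map $R_{1/2}:S_{1/2}\to S_{-1/2}$ is defined everywhere and is injective. The complement of its image is exactly the family (1.3). Consequently, for each half-integer $\mu\ne\frac12$, the set $S_\mu$ is the disjoint union of the images of (1.2), called solutions of Picard type, and the images of (1.3), called solutions of Chazy type.*

*iii) For half-integer $\mu$, every solution continues meromorphically along all paths in $\mathbb C\setminus\{0,1\}$. Its branches are obtained by the linear action of $\Gamma(2)$ on $\nu$ for the Picard type, and on $[\nu_1:\nu_2]$ for the Chazy type.*

*Proof.* Let $\mu\ne0$, let $y\in S_\mu$, and let $\Omega$ be its $\mu$-top. Apply Lemma 4 with $-\mu$. Unless $\mu=-\frac12$ and $\Omega$ is exceptional, $\Omega$ is the $(-\mu)$-top of a unique solution $\tilde y$ of PVI$_{-\mu}$. The same construction applied to $\tilde y$ returns $y$.

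To compute $\tilde y$, note that $\Omega_i=c_i(\mu+(y-u_i)p)$ by (3.3). Hence

$$\delta_j\delta_k(\mu^2+\Omega_i^2)=\mu^2\delta_j\delta_k+(y-u_j)(y-u_k)\big(\mu+(y-u_i)p\big)^2=(y-u_i)N_i,$$

and (3.8) becomes

$$\tilde y-u_i=\kappa\,(y-u_i)N_i^2.\tag{4.3}$$

Subtracting the cases $i=1,2$ shows that $\kappa$ times the denominator of (4.1) equals $1$. So the denominator is not identically zero, and $\tilde y=R_\mu y$. This proves i) and the first sentence of ii).

Now let $y\in S_{-1/2}$. By Lemmas 4 and 2, its top is either the $\frac12$-top of a Picard solution or exceptional, and not both. The first alternative means that $y\in R_{1/2}S_{1/2}$. By the proof of Theorem 1, the second means that $y$ has the form (1.3). This proves ii).

For iii) I use the classical monodromy of the periods. The lattice is preserved, and in a suitable basis the loops around $0$ and $1$ send $(\omega_1,\omega_2)$ to $(\omega_1,\omega_2+2\omega_1)$ and $(\omega_1-2\omega_2,\omega_2)$. In (1.2) and (1.3) they therefore act by

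$$\nu\mapsto(\nu_1+2\nu_2,\ \nu_2),\qquad \nu\mapsto(\nu_1,\ \nu_2-2\nu_1).\tag{4.4}$$

Together with $\nu\mapsto-\nu$, which fixes every solution, these maps generate $\Gamma(2)$. The maps $R_\mu$ are rational, so they commute with analytic continuation. QED

**Remark 2.** The denominator of (4.1) expands to

$$\lambda^4+2\mu^2(1+x-3y)\lambda^2-8\mu^3\eta\lambda+\mu^4\big[(x-1)^2+y(2+2x-3y)\big].$$

Multiplying numerator and denominator by $16P(y)^2$ gives the transformation of [Maz, Lemma 6], so the two types above are hers. The transformation is canonical: at fixed $x$, the formula $\Omega_i=c_i(\mu+(y-u_i)p)$ gives $dp\wedge dy=2\,d\Omega_1\wedge d\Omega_2/\Omega_3$ for either sign of $\mu$.

## 5. Algebraic solutions.

The maps $R_\mu$ and their inverses send algebraic functions to algebraic functions, and rational functions to rational functions. It is therefore enough to consider $S_0$ and the families (1.2), (1.3).

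**5.1. The case of integer $\mu$.**

**Theorem 3.** *The algebraic solutions of PVI$_0$, which is also PVI$_1$, are*

$$y=\frac{ax}{1-(1-a)x},\qquad a\ne0,1.\tag{5.1}$$

*For every integer $\mu$, the algebraic solutions are the images of these under (4.2). They form a one-parameter family of rational functions.*

The proof rests on the following lemma.

**Lemma 5.** *No algebraic top satisfies $(\Omega,\Omega)=0$ and $\Omega_1\Omega_2\Omega_3\not\equiv0$.*

*Proof.* Suppose that $\Omega$ is such a top. Let $\Sigma$ be a compact connected Riemann surface on which $x$ and the $\Omega_i$ are meromorphic. Put $E=\Omega_2^2+x\Omega_3^2$. From (3.1) and $(\Omega,\Omega)=0$,

$$\Omega_3^2=E',\qquad \Omega_2^2=E-xE',\qquad \Omega_1^2=(x-1)E'-E.\tag{5.2}$$

Multiplying two of the equations (3.1) gives

$$\delta_j\delta_k\Omega_i^2=\frac{D\Omega_j}{\Omega_j}\cdot\frac{D\Omega_k}{\Omega_k}.\tag{5.3}$$

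Consider on $\Sigma$ the differential

$$\theta=\frac{E\,dx}{x(x-1)}=-\Omega_2^2\frac{dx}x-\Omega_1^2\frac{dx}{x-1}.$$

(It is the logarithmic differential of the tau-function, see [AL], but this is not used.) I claim that *every residue of $\theta$ is real and nonnegative, and is positive at each pole of $\Omega$.* Fix a point of $\Sigma$, and let $e$ be the ramification index of $x$ there.

*Points over $x_0\ne0,1,\infty$.* If $\Omega$ is finite, then $\theta$ is holomorphic. Otherwise (5.2) shows that $E'$ has a pole, and the Puiseux series of $E$ gives $E/E'\to0$. By (5.2) again, all three $\Omega_i$ have the same leading exponent $r<0$ in $x-x_0$. Then (5.3) with $i=3$ gives

$$\Omega_3^2=E'\sim-\frac{r^2X(x_0)}{(x-x_0)^2}.$$

Hence $r=-1$ and $E\sim X(x_0)/(x-x_0)$. The residue is $e>0$.

*Points over $0$.* Let $r_i\in\mathbb Q$ be the leading exponent of $\Omega_i$ in $x$. By (5.3) with $i=2$, the function $\Omega_2^2=E-xE'$ has the finite limit $-r_1r_3$. So the Puiseux series of $E$ has no negative powers, and $E\to-r_1r_3$. The residue is $e\,r_1r_3$. Since $\Omega_1^2+\Omega_3^2=-\Omega_2^2$ is finite, $r_1$ and $r_3$ are both negative if $\Omega$ has a pole, and both nonnegative otherwise. The claim holds in either case.

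*Points over $1$ and $\infty$.* The substitutions

$$(x;\Omega)\mapsto(1-x;\,-\Omega_2,-\Omega_1,-\Omega_3),\qquad (x;\Omega)\mapsto(1/x;\,-\Omega_1,-\Omega_3,-\Omega_2)$$

preserve (3.1). Because $(\Omega,\Omega)=0$, they also preserve $\theta$. They reduce these points to the previous case.

The residues sum to zero, so $\Omega$ has no poles and is constant. Then two of its components vanish, a contradiction. QED

*Proof of Theorem 3.* Let $y\in S_0$ be algebraic. Its $0$-top $\Omega=\lambda\psi$ is algebraic, and no $\psi_i$ vanishes identically. Lemma 5 forces $\lambda\equiv0$, that is, $Dy=y(y-1)$. So $(y-1)/y$ is a constant multiple of $(x-1)/x$, which gives (5.1). Conversely, $\lambda\equiv0$ satisfies (2.2) when $\mu=0$. The other integers follow from Theorem 2 i). QED

**5.2. The case of half-integer $\mu$.** Every PVI$_\mu$ is preserved by the six *symmetries* generated by $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(1/x,y/x)$. Write $\{n/m\}$ for the regular polygon or star-polygon with $n$ vertices and density $m$, where $\gcd(m,n)=1$ and $0<m<n/2$. Following [Maz], attach to it the branch of Picard type with $\nu=(2m/n,0)$.

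**Theorem 4.** *Let $\mu$ be a half-integer.*

*i) For a solution of PVI$_\mu$ the following are equivalent: it is algebraic; it has finitely many branches; it is of Picard type with $\nu\in\mathbb Q^2$.*

*ii) Distinct polygons $\{n/m\}$ give distinct branches. Up to the symmetries, every algebraic solution has one of these branches, and two of them belong to the same solution if and only if they have the same $n$.*

*Proof.* i) Iterating (4.4) gives $(\nu_1+2l\nu_2,\nu_2)$ and $(\nu_1,\nu_2-2l\nu_1)$ for all $l\in\mathbb Z$. For $\nu\ne0$ these represent infinitely many points of $\mathbb P^1$. By Theorem 1, solutions of Chazy type have infinitely many branches.

The same vectors represent finitely many classes modulo $2\mathbb Z^2$ only if $\nu\in\mathbb Q^2$. By Lemma 2, finite branching therefore forces rational $\nu$. Conversely, for rational $\nu$ the value of $\wp$ in (1.2) is a root of a division polynomial, whose coefficients are polynomials in $x$.

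ii) A symmetry comes from an affine map $t\mapsto at+b$ and a relabelling of the $u_i$. It multiplies $p$ by $1/a$ and the $N_i$ by $a$, so it commutes with $R_\mu$ by (4.3). It rescales the elliptic integral and its periods by a common factor. Hence it acts on $\nu$ by a matrix of $SL(2,\mathbb Z)$, which permutes the three nonzero half-period classes as the $u_i$ are permuted. The quotient $SL(2,\mathbb Z)/\Gamma(2)$ is the group of these permutations. So algebraic solutions up to the symmetries correspond to the $SL(2,\mathbb Z)$-orbits of elements of order $n\ge3$ in $(\mathbb Q/2\mathbb Z)^2$.

The order is invariant, and each order gives one orbit. Indeed, Euclid's algorithm brings an element of order $n$ to $\frac2n(m,0)\equiv\frac2n(m,n)$ with $\gcd(m,n)=1$, and then to $\frac2n(1,0)$. Finally, the branches attached to distinct polygons are distinct by Lemma 2. QED

**Remark 3.** Theorem 10 of [Maz] states a bijection between algebraic solutions and polygons or star-polygons. It holds for the distinguished branches, as in Theorem 4, but not for the solutions as multivalued functions. For example, $\left(\begin{smallmatrix}7&2\\10&3\end{smallmatrix}\right)\in\Gamma(2)$ sends $(\frac25,0)$ to $(\frac{14}5,4)\equiv(\frac45,0)$. So the pentagon and the pentagram give two branches of one solution. The count by $n$ alone agrees with the known count for an equivalent equation in [CKL, Section 3].

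## BIBLIOGRAPHY

[AL] H. Aratyn and J. van de Leur, The symplectic Kadomtsev–Petviashvili hierarchy and rational solutions of Painlevé VI, arXiv:nlin/0406038.

[Br] Yu. V. Brezhnev, A τ-function solution to the sixth Painlevé transcendent, *Theor. Math. Phys.* **161** (2009) 1616–1633.

[CKL] Z. Chen, T.-J. Kuo and C.-S. Lin, Unitary monodromy implies the smoothness along the real axis for some Painlevé VI equation, I, arXiv:1610.01299.

[CL] S. Cantat and F. Loray, Holomorphic dynamics, Painlevé VI equation and character varieties, arXiv:0711.1579.

[DM] B. Dubrovin and M. Mazzocco, Monodromy of certain Painlevé VI transcendents and reflection groups, *Invent. Math.* **141** (2000) 55–147.

[Dub] B. Dubrovin, *Geometry of 2D topological field theories*, Lect. Notes Math. **1620** (1996); arXiv:hep-th/9407018.

[Fuchs] R. Fuchs, Über lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singulären Stellen, *Math. Ann.* **63** (1907) 301–321.

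[Guz] D. Guzzetti, Inverse problem for semisimple Frobenius manifolds, monodromy data and the Painlevé VI equation, arXiv:math/0010235.

[Hit] N. J. Hitchin, Twistor spaces, Einstein metrics and isomonodromic deformations, *J. Differential Geom.* **42** (1995) 30–112.

[IIS] M. Inaba, K. Iwasaki and M.-H. Saito, Dynamics of the sixth Painlevé equation, arXiv:math/0501007.

[LT] O. Lisovyy and Yu. Tykhyy, Algebraic solutions of the sixth Painlevé equation, *J. Geom. Phys.* **85** (2014) 124–163.

[Maz] M. Mazzocco, Picard and Chazy solutions to the Painlevé VI equation, *Math. Ann.* **321** (2001) 157–195. Statements are cited from the preprint arXiv:math/9901054.

[Ok] K. Okamoto, Studies on the Painlevé equations I. Sixth Painlevé equation, *Ann. Mat. Pura Appl.* **146** (1987) 337–381.

[Pic] E. Picard, Mémoire sur la théorie des fonctions algébriques de deux variables, *J. Math. Pures Appl.* **5** (1889) 135–319.
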